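\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{{\mathbb{R}_+^*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Tail of the invariant measure in the critical case]
{A renewal proof of tail homogeneity for the critical random
difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be the invariant Radon measure of the recursion
$X_n=A_nX_{n-1}+B_n$ on $\R^d$, where $A_n>0$ and $\E[\log A_1]=0$.
Brofferio, Buraczewski and Damek proved that the dilations of $\nu$
converge to a nonzero homogeneous measure. We give a short proof of
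their theorem. Time reversal turns $\nu$ into the occupation measure of
an expanding recursion, and the classical renewal theorem then gives the
limit. The proof needs only logarithmic moments of order $2+\eps$, in
every dimension. It identifies the spherical part of the limit as the
law of the direction between two independent perpetuities.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $g_n=(B_n,A_n)$, $n\ge1$, be independent random elements of
$\R^d\times\Rp$ with a common law $\mu$. They drive the Markov chain
\begin{equation}\label{process}
X_n=A_nX_{n-1}+B_n,\qquad n\ge 1.
\end{equation}
We identify a pair $g=(b,a)$ with the map $x\mapsto g\cdot x=ax+b$.
Under composition these maps form the group $G=\R^d\rtimes\Rp$, and
$X_n=g_n\cdots g_1\cdot X_0$. A measure $\nu$ on $\R^d$ is called
invariant if
$$
\int_{\R^d}\E\big[f(g_1\cdot u)\big]\,\nu(du)=\nu(f)
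$$
for all Borel functions $f\ge0$.

When $\E[\log A_1]<0$ and $\E[\log^+|B_1|]<\infty$, the chain has an
invariant probability measure. Under further conditions its tail decays
like a power \cite{K,Go}. This paper concerns the critical case.
Throughout, hypothesis {\bf (H)} stands for the following conditions:
\begin{itemize}
\item $\E[\log A_1]=0$ and $\P[A_1=1]<1$;
\item $\P[g_1\cdot x=x]<1$ for every $x\in\R^d$;
\item $\E\big[(|\log A_1|+\log^+|B_1|)^{2+\eps}\big]<\infty$ for some
$\eps>0$.
\end{itemize}
By a theorem of Babillot, Bougerol and \'Elie \cite{BBE} (see also
\cite{Br}), under {\bf (H)} the chain has a nonzero invariant Radon
measure $\nu$, and any two such measures are proportional.

\medskip

The first description of $\nu$ at infinity, in \cite{BBE}, was for $d=1$
and involved an unknown slowly varying function. Buraczewski \cite{Bu}
showed that this function can be taken constant if the law of $A_1$ is
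spread out and $\E[A_1^\delta+A_1^{-\delta}+|B_1|^\delta]<\infty$ for
some $\delta>0$. Brofferio, Buraczewski and Damek \cite{BBD} then proved,
in any dimension and without smoothness, that the dilations of $\nu$ have
a nonzero limit. Besides {\bf (H)}, the 2008 version of their paper
assumes either these power moments, or logarithmic moments of order
$4+\eps$ together with a half-space condition. Kolesko \cite{Ko} extended
the theorem to similarities. Brofferio and Buraczewski \cite{BB} proved
it for $d=1$ with logarithmic moments of order $2+\eps$, and for
asymptotically linear maps. For positive matrices, two-sided bounds were
recently obtained in \cite{GMX}.

The established method starts from a priori bounds on $\nu$. These are
used to control the right-hand side of a Poisson equation satisfied by
$x\mapsto\int\phi(e^{-x}u)\nu(du)$. The equation is then analysed by
recurrent potential theory \cite{Bu,BBD}, or by the technique of Durrett
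and Liggett \cite{DL}, as in \cite{BB}. Positivity of the limit takes a
separate argument. Here we avoid these steps and compute the limit
directly.

\medskip

Denote by $\Gamma$ the smallest closed subgroup of $\Rp$ that contains
$A_1$ a.s. Under {\bf (H)}, either $\Gamma=\Rp$ (the aperiodic case) or
$\Gamma=\{e^{jp}:j\in\Z\}$ with $p>0$ (the periodic case). We prove the
two main theorems of \cite{BBD}, with the assumptions other than
{\bf (H)} removed.

\begin{thm}\label{mthm1}
Suppose that {\bf (H)} holds and $\Gamma=\Rp$. There are a constant
$C_+\in(0,\infty)$ and a probability measure $\Sigma$ on the unit sphere
$S^{d-1}$ such that, for all $\phi\in C_c(\R^d\setminus\{0\})$,
$$
\lim_{z\to\infty}\int_{\R^d}\phi(u/z)\,\nu(du)
=C_+\int_{\Rp}\int_{S^{d-1}}\phi(aw)\,\Sigma(dw)\frac{da}{a}.
$$
Consequently $\nu\{\alpha z<|u|<\beta z\}\to C_+\log(\beta/\alpha)$
whenever $0<\alpha<\beta$.
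\end{thm}

\begin{thm}\label{mthm2}
Suppose that {\bf (H)} holds and $\Gamma=\{e^{jp}:j\in\Z\}$. There is a
constant $C_+\in(0,\infty)$ such that, for all integers $n\ge1$,
$$
\lim_{z\to\infty}\nu\{z<|u|<e^{np}z\}=nC_+ .
$$
\end{thm}

In Section \ref{sect-duality} we show that $\nu(K)$ is the expected
number of visits to $K$ of an expanding affine recursion
$$
Y_k=\Pi_k\,(X-Z_k).
$$
Here $\log\Pi_k$ is a renewal process with mean step $m$, the starting
point $X$ is a perpetuity, and $Z_k$ converges a.s.\ to a second
perpetuity $Z$, independent of $X$. In Section \ref{sect-bound} we check
that $X\ne Z$ a.s., and that the number of visits to an annulus is
bounded in $L^2$ uniformly under dilations. In Section \ref{sect-proofs}
this lets us freeze the factor $X-Z_k$ and apply the renewal theorem to
$\Pi_k$. With $\nu$ normalized by \eqref{cycle}, the outcome in Theorem
\ref{mthm1} is
\begin{equation}\label{explicit}
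C_+=\frac1m,\qquad \Sigma=\text{the law of }\frac{X-Z}{|X-Z|},
\end{equation}
and in Theorem \ref{mthm2} it is $C_+=p/m$. Positivity is thus automatic.
Beyond basic probability, we quote only the uniqueness of $\nu$ and two
textbook facts on real random walks, \eqref{ladder} and \eqref{renewal}.

\medskip

The ingredients have the following origins. The construction
\eqref{cycle} is that of \cite{BBE}. Lemma \ref{lem-moment} is known (see
\cite{E}), and we prove it in Appendix \ref{app} for completeness.
Duality and renewal theory give one-sided bounds on $\nu$ in \cite{BBD},
where duality is applied to functionals unchanged by time reversal. The
work closest to ours is \cite{BB}. The group-valued duality that we use
appears in its Section 3, as a tool for estimating a potential. Its
Theorem 1.3, on the reflected random walk, is derived from duality and
the renewal theorem. Proposition \ref{mprop} is a counterpart on $\R^d$
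of \'Elie's renewal theorem for noncentered walks on $G$ \cite{E}.
Freezing a convergent perturbation is the basic device of nonlinear
renewal theory \cite{LS}, and it was applied to expanding recursions in
\cite{CV} to study Kesten's tail. Lemma \ref{lem-sphere} uses the
classical maximal mass argument, cf.\ \cite{Fu,Gr}. Our contribution is
to combine these ideas so that they give the exact limit. We have not
found the formula for $\Sigma$, or the case $d\ge2$ under {\bf (H)}
alone, in the literature.

\section{Ladder walks and duality}\label{sect-duality}

In this section we express $\nu$ through an expanding recursion. From now
on {\bf (H)} is in force. Put $S_0=0$, $S_n=\log(A_1\cdots A_n)$ and
$$
L=\inf\{n\ge1: S_n\le0\},\qquad T=\inf\{n\ge1: S_n>0\}.
$$
The steps of $S_n$ are centered and have finite nonzero variance. For
every such walk
\begin{equation}\label{ladder}
\P[L>n]+\P[T>n]\le Cn^{-1/2},\qquad -\infty<\E S_L<0<\E S_T<\infty;
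\end{equation}
see \cite[XII.7, Theorem 1a, and XVIII.5, Theorem 1]{F}. (These theorems
concern strict ladder variables, which dominate $L$ and $|S_L|$.) We set
$m=\E S_T$ and
$$
\mu_-=\text{the law of }g_L\cdots g_1,\qquad
\mu_+=\text{the law of }g_1\cdots g_T .
$$
Note that the two products are taken in opposite orders.

\begin{lem}\label{lem-moment}
The function $(b,a)\mapsto\log^+|b|$ is integrable with respect to
$\mu_-$ and $\mu_+$.
\end{lem}

Suppose that $\gamma_j=(b_j,a_j)$ are i.i.d.\ in $G$, with
$-\infty<\E\log a_1<0$ and $\E\log^+|b_1|<\infty$. By the law of large
numbers, the terms of the series
$$
\xi=\lim_{k\to\infty}\gamma_1\cdots\gamma_k\cdot0
=\sum_{j\ge1}a_1\cdots a_{j-1}b_j
$$
decay exponentially a.s. We call $\xi$ the perpetuity of $\{\gamma_j\}$.
It satisfies $\xi=\gamma_1\cdot\xi'$, where $\xi'$ is a copy of $\xi$
independent of $\gamma_1$.

We use two perpetuities. Let $X$ be the perpetuity of an i.i.d.\ sequence
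with law $\mu_-$. Let $h_k=(Q_k,M_k)$ be i.i.d.\ with law $\mu_+$, and
let $Z$ be the perpetuity of the inverses $h_k^{-1}=(-Q_k/M_k,1/M_k)$.
Both exist by \eqref{ladder} and Lemma \ref{lem-moment}, since $M_k>1$.
We take $X$, $\{g_n\}$ and $\{h_k\}$ independent. For $k\ge0$ and
$y\in\R^d$ write
$$
\Pi_k=M_1\cdots M_k,\qquad Z_k=h_1^{-1}\cdots h_k^{-1}\cdot0,\qquad
Y_k^y=h_k\cdots h_1\cdot y,\qquad Y_k=Y_k^X .
$$
The map $h_k\cdots h_1$ has ratio $\Pi_k$ and sends $Z_k$ to $0$. Hence
\begin{equation}\label{factor}
Y_k^y=\Pi_k(y-Z_k),\qquad\text{where }\Pi_k\nearrow\infty
\text{ and } Z_k\to Z\text{ a.s.}
\end{equation}

Start the chain \eqref{process} from $X_0=X$ and \emph{define}
\begin{equation}\label{cycle}
\nu(f)=\E\Big[\sum_{n=0}^{L-1}f(X_n)\Big].
\end{equation}
This measure is nonzero. Propositions \ref{prop-dual} and
\ref{prop-visits} show that it is invariant and finite on balls. By
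uniqueness, it is therefore enough to prove the theorems for this $\nu$.

\begin{prop}\label{prop-dual}
The measure \eqref{cycle} is invariant, and for all Borel $f\ge0$
\begin{equation}\label{dual}
\nu(f)=\E\Big[\sum_{k=0}^\infty f(Y_k)\Big].
\end{equation}
\end{prop}

\begin{proof}
The step $g_{n+1}$ is independent of $X_n$ and of the event $\{L>n\}$, so
$$
\int_{\R^d}\E\big[f(g_1\cdot u)\big]\nu(du)
=\sum_{n\ge0}\E\big[f(X_{n+1});\,L>n\big]
=\E\Big[\sum_{n=1}^{L}f(X_n)\Big].
$$
This equals $\nu(f)$, because $X_L=g_L\cdots g_1\cdot X$ has the law of
$X_0=X$.

Next, $(g_1,\dots,g_n)$ and $(g_n,\dots,g_1)$ have the same law. Therefore
\begin{align*}
\E\big[f(X_n);\,L>n\big]
&=\E\big[f(g_n\cdots g_1\cdot X);\ S_j>0\text{ for }1\le j\le n\big]\\
&=\E\big[f(g_1\cdots g_n\cdot X);\ S_n>S_j\text{ for }0\le j<n\big].
\end{align*}
The last event says that $n$ is one of the ladder times $T_0=0$,
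$T_k=\inf\{i>T_{k-1}:S_i>S_{T_{k-1}}\}$. Summing over $n$ gives
$$
\nu(f)=\sum_{k\ge0}\E\big[f(g_1\cdots g_{T_k}\cdot X)\big].
$$
By the strong Markov property the blocks $g_{T_{j-1}+1}\cdots g_{T_j}$
are i.i.d.\ with law $\mu_+$. So for each fixed $k$ the product
$g_1\cdots g_{T_k}$ has the law of $h_k\cdots h_1$, and \eqref{dual}
follows.
\end{proof}

\section{Upper bound}\label{sect-bound}

The following estimate will justify the passage to the limit. By a visit
of a sequence to a set we mean an index $k\ge0$ at which the sequence
lies in that set.

\begin{prop}\label{prop-visits}
For each $\rho>1$ there is $C_\rho<\infty$ such that, for all $y\in\R^d$
and $r>0$, each of the following has $L^2$ norm at most $C_\rho$:
\begin{itemize}
\item the number of visits of $\{Y^y_k\}$ to the ball $\{|u|\le\rho\}$;
\item the number of visits of $\{Y^y_k\}$ to the annulus
$\{r\le|u|\le\rho r\}$;
\item the number of visits of $\{\Pi_ky\}$ to the same annulus.
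\end{itemize}
\end{prop}

We first transfer the nondegeneracy of $\mu$ to $\mu_+$, and then to $Z$.

\begin{lem}\label{lem-group}
If $H$ is a closed subgroup of $G$ and $\mu_+(H)=1$, then $\mu(H)=1$. In
particular, $\P[h_1\cdot x=x]<1$ for all $x\in\R^d$, and $\Gamma$ is the
smallest closed subgroup of $\Rp$ containing $M_1$ a.s.
\end{lem}

\begin{proof}
On $\{A_1>1\}$ we have $T=1$, so $g_1\in H$ a.s.\ on this event. Hence,
almost surely, every $g_n$ with $A_n>1$ belongs to $H$. On the event
$D=\{A_n>1\text{ for }2\le n\le T\}$ we thus have
$$
g_1=(g_1\cdots g_T)(g_2\cdots g_T)^{-1}\in H\quad\text{a.s.}
$$
Choose $c>1$ with $\P[A_1>c]>0$. If $A_1c^j>1$, then $D$ occurs as soon
as $A_2,\dots,A_{j+1}>c$. So $\P[D\mid g_1]>0$ a.s., and
$\P[D,\,g_1\notin H]=0$ forces $\mu(H)=1$.

For the remaining claims, take for $H$ the stabilizer of $x$, or
$\R^d\rtimes\Gamma'$ with $\Gamma'$ a closed subgroup containing $M_1$
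a.s., and note that $M_1\in\Gamma$ a.s.
\end{proof}

\begin{lem}\label{lem-sphere}
For all $x\in\R^d$ and $r\ge0$ we have $\P[|x-Z|=r]=0$. Hence, by
independence, $\P[|X-Z|=r]=0$ for all $r\ge0$.
\end{lem}

Theorem \ref{mthm1} needs only $r=0$, that is, the argument below applied
to points.

\begin{proof}
Call a point a sphere of rank $0$, with itself as center. For
$1\le j\le d$, a sphere of rank $j$ is a set $\{u\in W:|u-c|=r\}$, where
$W$ is an affine subspace of dimension $j$, $c\in W$ and $r>0$. Two
distinct spheres of rank $j$ are disjoint or meet in a sphere of smaller
rank. Indeed, subtracting their equations shows that the intersection is
cut out of one of them by a proper affine subspace of its $W$. Elements
of $G$ preserve ranks and map centers to centers.

Let $\pi$ be the law of $Z$. Suppose that $\pi$ charges some sphere, and
let $j$ be the least rank for which this happens. Distinct spheres of
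rank $j$ then have $\pi$-null intersections, so only finitely many of
them have mass above any given positive number. Thus those of maximal
mass form a finite nonempty family $\mathcal S$. Since
$Z=h_1^{-1}\cdot Z'$, with $Z'$ a copy of $Z$ independent of $h_1$,
$$
\pi(S)=\E\big[\pi(h_1\cdot S)\big],\qquad S\in\mathcal S .
$$
By maximality, $h_1\cdot S\in\mathcal S$ a.s. So $h_1$ a.s.\ permutes
$\mathcal S$, and hence fixes the arithmetic mean of the centers of its
members. This contradicts Lemma \ref{lem-group}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-visits}]
{\bf Step 1.} There is $\delta\in(0,1)$ such that
$$
\P\big[|y-Z|\le2\delta(1+|y|)\big]\le\tfrac14
\qquad\text{for all }y\in\R^d .
$$
Otherwise this fails along sequences $\delta_i\to0$ and $y_i$, and we may
assume that $y_i\to y$ or $|y_i|\to\infty$. With probability at least
$1/4$, infinitely many of the corresponding events occur. In the first
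case this makes $y$ an atom of $Z$, against Lemma \ref{lem-sphere}. In
the second case it is impossible because $Z$ is finite.

By \eqref{factor} we can choose $n\ge1$ such that
$$
\P\Big[\sup_{k\ge n}|Z_k-Z|\le\delta\ \text{ and }\ \delta\Pi_n>\rho\Big]
\ge\tfrac34 .
$$
Then for every $y$, with probability at least $1/2$,
\begin{equation}\label{escape}
\Pi_k>\rho\quad\text{and}\quad
|Y_k^y|=\Pi_k|y-Z_k|>\rho(1+|y|)\qquad\text{for all }k\ge n .
\end{equation}

\noindent{\bf Step 2.} Let $N$ be one of the three counts. It is the
number of visits of a Markov chain to a set $K$. By \eqref{escape}, the
chain started at any point of $K$ makes at most $n$ visits to $K$ with
probability at least $1/2$. The strong Markov property at the
$(jn+1)$-st visit gives $\P[N>(j+1)n]\le\frac12\P[N>jn]$. Hence
$\P[N>jn]\le2^{-j}$ for all $j\ge0$, and $\E N^2\le6n^2$. The integer $n$
depends on neither $y$ nor $r$.
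\end{proof}

\section{Proofs of Theorems \ref{mthm1} and \ref{mthm2}}
\label{sect-proofs}

Both theorems follow from one statement. Let $\lambda$ be the Haar
measure of $\Gamma$, normalized as $da/a$ in the aperiodic case and as
$p$ times the counting measure in the periodic case. We extend
$\phi\in C_c(\R^d\setminus\{0\})$ by $\phi(0)=0$ and put
$$
\ov\phi(v)=\int_\Gamma\phi(av)\,\lambda(da),\qquad v\in\R^d .
$$
The function $\ov\phi$ is bounded, continuous away from $0$, and
satisfies $\ov\phi(av)=\ov\phi(v)$ for $a\in\Gamma$.

\begin{prop}\label{mprop}
For every $\phi\in C_c(\R^d\setminus\{0\})$,
$$
\lim_{z\to\infty,\ z\in\Gamma}\ \int_{\R^d}\phi(u/z)\,\nu(du)
=\frac1m\,\E\big[\ov\phi(X-Z)\big].
$$
\end{prop}

\begin{proof}
Throughout the proof $z$ ranges over $\Gamma$. Fix $R>1$ such that $\phi$
vanishes outside $K=\{1/R\le|u|\le R\}$, and let $C=C_{R^2}$ be the
constant of Proposition \ref{prop-visits}. Put $V_k=X-Z_k$ and $V=X-Z$.
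By \eqref{factor} and Lemma \ref{lem-sphere}, $Y_k=\Pi_kV_k$ and
$V_k\to V\ne0$ a.s.

\medskip
\noindent{\bf Step 1. The frozen sum.}
The variables $\log M_k$ are i.i.d.\ and positive, with mean $m$. By
Lemma \ref{lem-group} their support generates the closed group
$\log\Gamma$. Under these conditions the renewal theorem \cite[XI.1]{F}
states that
\begin{equation}\label{renewal}
\lim_{z\to\infty}\E\Big[\sum_{k\ge0}f(\Pi_k/z)\Big]
=\frac1m\int_\Gamma f\,d\lambda,\qquad f\in C_c(\Rp).
\end{equation}
Thus $U_z(y)=\E\sum_{k\ge0}\phi(\Pi_ky/z)$ tends to $\ov\phi(y)/m$ for
every $y\in\R^d$. Also $|U_z(y)|\le C\|\phi\|_\infty$ by Proposition
\ref{prop-visits}. Fix $n$. For $k\ge n$ we have
$\Pi_kV_n=M_{n+1}\cdots M_kY_n$, and $Y_n$ is independent of
$\{h_j\}_{j>n}$. By dominated convergence, as $z\to\infty$,
\begin{equation}\label{frozen}
\E\Big[\sum_{k\ge n}\phi(\Pi_kV_n/z)\Big]=\E\big[U_z(Y_n)\big]
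\longrightarrow\frac1m\E\big[\ov\phi(Y_n)\big]
=\frac1m\E\big[\ov\phi(V_n)\big].
\end{equation}

\noindent{\bf Step 2. The error.} Let
$$
\omega_n=\sup_{k\ge n}\ \sup_{a>0}\ |\phi(aV_k)-\phi(aV_n)|
\ \le\ 2\|\phi\|_\infty .
$$
Almost surely, for large $n$ we have $|V_k|\ge|V|/2$ for all $k\ge n$,
and then only $a\le2R/|V|$ contribute to the supremum. Since $\phi$ is
uniformly continuous, $\omega_n\to0$ a.s., and hence in $L^2$.

Let $N$ and $N'$ be the numbers of $k\ge n$ for which $Y_k\in zK$ and
$\Pi_kV_n\in zK$, respectively. Proposition \ref{prop-visits}, applied
conditionally on $Y_n$, gives $\|N\|_2\le C$ and $\|N'\|_2\le C$. So by
the Cauchy--Schwarz inequality, for every $z$,
\begin{equation}\label{error}
\E\Big[\sum_{k\ge n}\big|\phi(\Pi_kV_k/z)-\phi(\Pi_kV_n/z)\big|\Big]
\le\E\big[\omega_n(N+N')\big]\le2C\|\omega_n\|_2 .
\end{equation}

\noindent{\bf Step 3. Conclusion.} By \eqref{dual},
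$\int\phi(u/z)\nu(du)=\sum_{k\ge0}\E[\phi(\Pi_kV_k/z)]$. Each of the
terms with $k<n$ tends to $0$ as $z\to\infty$. Therefore \eqref{frozen}
and \eqref{error} yield
$$
\limsup_{z\to\infty}\Big|\int_{\R^d}\phi(u/z)\,\nu(du)
-\frac1m\E\big[\ov\phi(V_n)\big]\Big|\le2C\|\omega_n\|_2 .
$$
Now let $n\to\infty$. The right-hand side tends to $0$, and
$\E[\ov\phi(V_n)]\to\E[\ov\phi(V)]$ by dominated convergence.
\end{proof}

Let $\eta$ be the Radon measure on $\R^d\setminus\{0\}$ given by
$\eta(\phi)=m^{-1}\E[\ov\phi(X-Z)]$. By Lemma \ref{lem-sphere} it gives
no mass to spheres centered at $0$. Proposition \ref{mprop} thus extends
to indicators of annuli: for $0<\alpha<\beta$,
\begin{equation}\label{annuli}
\lim_{z\to\infty,\ z\in\Gamma}\nu\{\alpha z<|u|<\beta z\}
=\eta\{\alpha<|u|<\beta\}=:F(\alpha,\beta),
\end{equation}
and the function $F$ is continuous.

\begin{proof}[Proof of Theorem \ref{mthm1}]
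Here $\Gamma=\Rp$ and $\ov\phi(v)=\int_0^\infty\phi(av/|v|)\,da/a$ for
$v\ne0$. So Proposition \ref{mprop} is the first assertion, with $C_+$
and $\Sigma$ as in \eqref{explicit}. The second is \eqref{annuli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
For $s>0$ and $v\ne0$, the orbit $\Gamma v$ has exactly $n$ points in
$\{s\le|u|<e^{np}s\}$. Hence $F(s,e^{np}s)=np/m$ for all $s>0$.

Given any sequence $z_i\to\infty$, write $z_i=s_it_i$ with $t_i\in\Gamma$
and $1\le s_i<e^p$. After passing to a subsequence, $s_i\to s$. Let
$\theta>1$ be close to $1$. For large $i$ we have
$s/\theta<s_i<\theta s$. So by \eqref{annuli}, applied along $t_i$, all
limit points of $\nu\{z_i<|u|<e^{np}z_i\}$ lie between
$$
F(\theta s,\,e^{np}s/\theta)\quad\text{and}\quad
F(s/\theta,\,\theta e^{np}s).
$$
Both bounds tend to $np/m$ as $\theta\searrow1$. This proves the theorem
with $C_+=p/m$.
\end{proof}

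\appendix
\section{Proof of Lemma \ref{lem-moment}}\label{app}

The translation parts of $g_L\cdots g_1$ and $g_1\cdots g_T$ are
$$
\sum_{i=1}^Le^{S_L-S_i}B_i\qquad\text{and}\qquad
\sum_{i=1}^Te^{S_{i-1}}B_i ,
$$
and all the exponents are nonpositive. Let $\tau$ stand for $L$ or $T$,
and let $b$ be the corresponding sum. Then
$$
\log^+|b|\le\log\tau+\zeta,\qquad
\text{where }\zeta=\max_{i\le\tau}\log^+|B_i| .
$$
By \eqref{ladder}, $\E\log\tau<\infty$. The event $\{\tau\ge i\}$ is
independent of $B_i$. So \eqref{ladder}, {\bf (H)} and Markov's
inequality give, for $t\ge1$ and $n\ge1$,
$$
\P[\zeta>t]\le\P[\tau>n]+\P\big[\log^+|B_1|>t\big]\sum_{i=1}^n\P[\tau\ge i]
\le C\big(n^{-1/2}+n^{1/2}t^{-2-\eps}\big).
$$
With $n=\lceil t^{2+\eps}\rceil$ this is $O(t^{-1-\eps/2})$. Hence
$\E\zeta<\infty$. \qed

\end{document}
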